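\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\cen}{\mathsf{c}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\allowdisplaybreaks

\begin{document}

\title[The thin shell of the Poisson zero cell]{A sharp thin-shell theorem for the zero cell of a Poisson hyperplane mosaic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be uniformly distributed in the zero cell of a stationary and isotropic Poisson hyperplane mosaic in $\R^n$, with the cell centered at its incenter. For cell intensity $e^{n(\rho+o(1))}$, O'Reilly confined $|Y|/\sqrt n$ to an interval with high probability. We prove that $|Y|/\sqrt n$ converges to an explicit constant $R_*\approx1.034\,e^{-\rho}$, and we find the exact rate of every deviation above or below $R_*$. Although $Y$ is not log-concave, it satisfies the thin-shell estimate of order $1/n$. We obtain the asymptotically sharp constant in this estimate and a central limit theorem. We also determine the radius of the shell for every other choice of center. The smallest radius, approximately $0.913\,e^{-\rho}\sqrt n$, is attained by the centroid.
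\end{abstract}

\maketitle

\section{Introduction}

A stationary and isotropic Poisson process of hyperplanes divides $\R^n$ into convex polytopes, and the polytope that contains the origin is called the zero cell. The classical theory can be found in \cite[Chapter 10]{SW} and \cite{HS}. The volume and the faces of the zero cell in high dimensions are studied in \cite{HH,HHRT}. In the model of one-bit compression of \cite{BO}, the zero cell is the set of signals that receive the same code word as a given signal. If the decoder returns a center of the cell, then its error is distributed as the norm of a vector $Y$ chosen uniformly from the cell, after the center has been moved to the origin.

One would like to know whether this norm satisfies the thin-shell estimate
\begin{equation}\label{e:thin}
\E\left(\frac{|Y|}{(\E|Y|^2)^{1/2}}-1\right)^2\le\frac Cn .
\end{equation}
Bobkov \cite{Bob} proved \eqref{e:thin} for radial log-concave vectors. Klartag and Lehec \cite{KL} proved it for all centered log-concave vectors with identity covariance, and proofs of the stronger Kannan--Lov\'asz--Simonovits conjecture have recently appeared, see \cite{BKL}. These theorems do not settle the question here. The law of $Y$ is a mixture over a random cell, and we will see that it is not log-concave when the center is the incenter.

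The problem was introduced by O'Reilly \cite{OR}, for mosaics with cell intensity $e^{n\rho_n}$, where $\rho_n\to\rho$. For the Poisson-Voronoi mosaic she proved \eqref{e:thin}, a sharp threshold for $|Y|/\sqrt n$, and exact rates. For the hyperplane mosaic with the incenter as center, her theorem places $|Y|/\sqrt n$ asymptotically between
\[R_\ell\approx0.669\,e^{-\rho}\qquad\text{and}\qquad R_u=e^{-\rho}\sqrt{\pi e/2}\approx2.066\,e^{-\rho},\]
with upper bounds on the rates. We know of no later result that narrows this interval.

Our results are as follows. Theorem \ref{t:thresh} replaces the interval by a single point $R_*\approx1.034\,e^{-\rho}$, and gives the exact exponential rate for every $R\ne R_*$. It also corrects the lower-tail rate of \cite{OR}, see Remark \ref{r:compare}. Theorem \ref{t:sharp} gives the density and both tails of $|Y|$ up to a factor $1+o(1)$. Theorem \ref{t:shell} proves \eqref{e:thin}, with the asymptotically sharp constant, together with a deviation inequality and a central limit theorem. Finally, Theorem \ref{t:center} finds the radius of the shell for an arbitrary center function and shows that the centroid is optimal. For centers other than the incenter we do not obtain the optimal width or the rates. Isotropy is assumed throughout.

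The starting point for the incenter is the description of a cell by the hyperplanes touching its inball, which is due to Miles and Calka \cite{Calka} and is also the basis of \cite{OR}. For recent work on the incenter and inradius of the zero cell in fixed dimension, see \cite{Henze}. This description leads to an integral over simplices inscribed in a spherical cap. The integral is only bounded in \cite{OR}, and our main task is to evaluate it asymptotically. We turn it into a Gaussian expectation and then tilt exponentially, in the manner of Bahadur and Rao \cite{BR}. First-order asymptotics for related linear programs with Gaussian constraints were obtained by a different method in \cite{Stojnic}. The argument for general centers is separate, and its antecedents are discussed in Section \ref{s:center}.

\section{Preliminaries and notation}

Throughout, $n\ge2$. We write $V$ for volume, $\kappa_n$ for the volume of the unit ball, and $\sigma_{n-1}$ for the uniform probability measure on $\sS^{n-1}$. The standard normal density and distribution function are $\phi$ and $\Phi$. The mean norm of a standard Gaussian vector in $\R^n$ is
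\[\bar\chi_n=\sqrt2\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}=\sqrt n\Big(1-\frac1{4n}+O(n^{-2})\Big).\]
The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. The symbols $O_P$ and $o_P$ refer to boundedness and convergence to zero in probability.

Let $H(u,\tau)=\{x:\langle x,u\rangle=\tau\}$, and define a measure on hyperplanes by
\[\Theta=\int_{\sS^{n-1}}\int_{\R}1_{\{H(u,\tau)\in\,\cdot\,\}}\,\dint\tau\,\sigma_{n-1}(\dint u)=2\int_{\sS^{n-1}}\int_0^\infty1_{\{H(u,\tau)\in\,\cdot\,\}}\,\dint\tau\,\sigma_{n-1}(\dint u).\]
The Poisson hyperplane process of intensity $\gamma$ has intensity measure $\gamma\Theta$. Its zero cell is denoted by $Z_0$, and the law of $\gamma Z_0$ does not depend on $\gamma$. The cell intensity is $\lambda=\kappa_n(\gamma\kappa_{n-1}/(n\kappa_n))^n$, see \cite[Section 10.3]{SW}. By Stirling's formula, if $\lambda=e^{n\rho_n}$ with $\rho_n\to\rho$, then the hyperplane intensity satisfies
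\begin{equation}\label{e:gamma}
\gamma_n\sim e^{\rho-1/2}\,n .
\end{equation}

A center function is a measurable map $\cen$ from convex bodies to $\R^n$ with $\cen(K+x)=\cen(K)+x$. The following form of \cite[Lemma 2.1]{OR} allows us to take $Y=-\cen(Z_0)$.

\begin{lemma}\label{l:unif}
Conditionally on $K=Z_0-\cen(Z_0)$, the point $-\cen(Z_0)$ is uniformly distributed in $K$.
\end{lemma}

\begin{proof}
Let $Z$ be the typical cell with respect to $\cen$, and let $f\ge0$ be measurable. Campbell's theorem, applied to the sum over all cells containing the origin, gives $\E f(K,-\cen(Z_0))=\lambda\,\E\int_Zf(Z,x)\,\dint x$.
\end{proof}

We will use three known facts about log-concave distributions.

\begin{theorem}\label{t:lc}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite[Lemmas 5.5 and 5.7]{LoV})} A real log-concave variable $\xi$ with variance $\varsigma^2$ has density at most $1/\varsigma$, and $\PP(|\xi-\E\xi|>t\varsigma)\le e^{1-t}$ for $t\geq0$.
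\item[(ii)] \textup{(\cite[Proposition 2]{CS})} Log-concave densities on $\R$ that converge weakly to $\phi$ converge to $\phi$ uniformly.
\item[(iii)] \textup{(\cite{LeV})} If $\xi$ is log-concave in $\R^n$ with covariance matrix $A$, then $\Var f(\xi)\le C(\tr A^2)^{1/2}\,\E|\nabla f(\xi)|^2$ for all smooth $f$.
\end{enumerate}
\end{theorem}

\section{Centering at the incenter}

In this section $\cen(Z_0)$ is the center of the largest ball in $Z_0$, which is almost surely unique, and $r(Z_0)$ is its radius. Given $Z_0$, the vector $Y$ is uniform in $Z_0-\cen(Z_0)$.

Put $m(s)=s\Phi(s)+\phi(s)$, so that $m'=\Phi$. Since $s^2m(s)$ increases and $\phi(s)$ decreases on $(0,\infty)$, the equation
\[s^2m(s)=\phi(s)\]
has a unique positive solution $s_*\approx0.6388$. Set
\[w_*=\frac1{m(s_*)}\approx1.2545,\qquad v_*=1+\frac{3(1-s_*^2)^2}{5s_*^2}\approx1.515 .\]
For $s,w>0$ and $\theta\ge0$, define
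\begin{gather*}
F(\theta,s)=\int_0^\infty\!\!\int_{-\infty}^se^{\theta zx-z^2/2}\phi(x)\,\dint x\,\dint z,\qquad k(s)=\min_{\theta\ge0}F(\theta,s),\\
I(w)=\min_{s>0}\{wm(s)-\ln k(s)\}-\ln w-1 .
\end{gather*}
Lemma \ref{A:rate} shows that $I$ is smooth, vanishes at $w_*$, and is strictly monotone on either side of $w_*$.

\begin{theorem}\label{t:thresh}
For each $n$, let $Y_n$ be the vector $Y$ for the mosaic in $\R^n$ with cell intensity $e^{n\rho_n}$, where $\rho_n\to\rho\in\R$. Then $|Y_n|/\sqrt n$ converges in probability to
\[R_*=\frac{e^{1/2-\rho}}{2m(s_*)} .\]
For $R>R_*$,
\[\lim_{n\to\infty}\frac1n\ln\PP(|Y_n|\ge\sqrt nR)=-I(2e^{\rho-1/2}R)<0,\]
and for $0<R<R_*$,
\[\lim_{n\to\infty}\frac1n\ln\PP(|Y_n|\le\sqrt nR)=-I(2e^{\rho-1/2}R)<0 .\]
\end{theorem}

More can be said about the normalized variable
\[W=2\gamma n^{-3/2}|Y|.\]
Its law depends only on $n$, so the next two theorems hold for every scaling of the intensity.

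\begin{theorem}\label{t:sharp}
There is a positive continuous function $b$ on $(0,\infty)$ such that the density $q_n$ of $W$ satisfies
\[q_n(w)\sim\sqrt n\,b(w)e^{-nI(w)}\qquad\text{as }n\to\infty,\]
locally uniformly in $w>0$. Moreover, $\PP(W\ge w)$ for $w>w_*$, and $\PP(W\le w)$ for $0<w<w_*$, are locally uniformly asymptotic to
\[\frac{b(w)}{\sqrt n\,|I'(w)|}\,e^{-nI(w)} .\]
\end{theorem}

\begin{theorem}\label{t:shell}
Let $\sigma^2=\E|Y|^2$. For all $n\ge2$, $\gamma>0$ and $t\ge0$,
\begin{equation}\label{e:dev}
\PP\big(\big||Y|-\sigma\big|\ge t\sigma\big)\le Ce^{-cn\min\{t,t^2\}} .
\end{equation}
In particular, \eqref{e:thin} holds. As $n\to\infty$, the variable $\sqrt n(|Y|/\sigma-1)$ converges to $N(0,v_*)$ in distribution and with all moments, so that
\[\E\Big(\frac{|Y|}\sigma-1\Big)^2\sim\frac{v_*}n .\]
\end{theorem}

By Markov's inequality, \eqref{e:dev} also describes a single cell. For $t\le1$, with probability at least $1-Ce^{-cnt^2}$, all but a fraction $Ce^{-cnt^2}$ of the volume of $Z_0$ is at distance between $(1-t)\sigma$ and $(1+t)\sigma$ from the incenter. The route through log-concavity, which works for the Voronoi mosaic, is not available.

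\begin{prop}\label{p:notlc}
For every $n\ge2$, the density of $Y$ is not log-concave.
\end{prop}

\begin{rem}\label{r:compare}
Since $k$ increases to $\sqrt{\pi/2}$ (Lemma \ref{A:rate}), the lower-tail limit in Theorem \ref{t:thresh} equals $\rho+\frac12\ln(2\pi e)+\ln R+o(1)$ as $R\to0$. This exceeds the upper bound stated in the arXiv version of \cite{OR} by $\ln2+o(1)$, so that bound fails for small $R$. The formula for the typical cell quoted there has the factor $\gamma^{n+1}$ where $(2\gamma)^{n+1}$ is needed; compare \eqref{e:joint} below. The upper-tail bound of \cite{OR} is unaffected, and its conclusion about the interval remains true because $R_\ell<R_*<R_u$.
\end{rem}

The proofs rest on two exact formulas. Let $e_1$ be the first basis vector and let $U$ be uniform on $\sS^{n-1}$. Write $\triangle_n$ for the volume of the convex hull of $u_0,\dots,u_n$, and $P$ for the set of tuples whose convex hull contains the origin. For $s\ge0$, define
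\begin{gather*}
m_n(s)=\E(s-\sqrt nU_1)_+,\qquad j_n(s)=\frac{n^{n/2+1}\kappa_n\,n!}{n+1}J_n(s),\\
J_n(s)=\int_{(\sS^{n-1})^{n+1}}\triangle_n1_P\prod_{i=0}^n1_{\{\sqrt n\langle u_i,e_1\rangle<s\}}\,\sigma_{n-1}(\dint u_i).
\end{gather*}

\begin{lemma}\label{l:rep}
Let $S=\sqrt n\,r(Z_0)/|Y|$. The pair $(W,S)$ has the density
\begin{equation}\label{e:WS}
\frac{n^{n+1}}{n!}\,w^nj_n(s)e^{-nwm_n(s)},\qquad w,s>0 .
\end{equation}
The function $j_n$ is nondecreasing and bounded by $C^n$, and
\begin{equation}\label{e:global}
q_n(w)\le C^nw^{n-1}e^{-cnw}\qquad\text{for all }n\ge2,\ w>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $Y=-\cen(Z_0)$, and write the hyperplanes as $H(u,\tau)$ with $\tau>0$. The ball with center $-x$ and radius $r$ lies in $Z_0$ if and only if $\tau\ge r-\langle x,u\rangle$ for all of them. Almost surely, it is the inball if and only if, in addition, equality holds for exactly $n+1$ hyperplanes, whose normals form a tuple in $P$.

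Apply the multivariate Mecke equation \cite[Theorem 4.4]{LP} to these $n+1$ hyperplanes, and substitute $\tau_i=r-\langle x,u_i\rangle$. The Jacobian is $n!\triangle_n$, and the conditions $\tau_i>0$ become $\langle x,u_i\rangle<r$. The hyperplanes that must be absent have measure $2\gamma\,\E(r-\langle x,U\rangle)_+$. Hence $(Y,r(Z_0))$ has the density
\begin{equation}\label{e:joint}
\frac{(2\gamma)^{n+1}}{n+1}J_n(s)\exp\Big(-\frac{2\gamma|x|}{\sqrt n}m_n(s)\Big),\qquad s=\frac{\sqrt n\,r}{|x|}.
\end{equation}
Polar coordinates give \eqref{e:WS}.

On $P$, the simplex is the union of the cones from the origin over its facets. Also, $\E\det(u_1,\dots,u_n)^2=n!/n^n$ for independent uniform unit vectors. Thus $J_n\le\frac{n+1}{n!}\sqrt{n!/n^n}$ and $j_n\le n\kappa_n\sqrt{n!}\le C^n$. Finally, $m_n$ is convex with $m_n'(0)=\frac12$ and $m_n(0)=\sqrt n\,\phi(0)/\bar\chi_n\ge\phi(0)$, so
\begin{equation}\label{e:mlow}
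m_n(s)\ge m_n(0)+s/2\ge\phi(0)+s/2 .
\end{equation}
Integrating \eqref{e:WS} over $s$ gives \eqref{e:global}.
\end{proof}

For the second formula, let $0<s<\sqrt n$ and put
\[t=\frac s{\sqrt n},\qquad\alpha=\frac s{\sqrt{n-s^2}},\qquad p_n=\PP(U_1<t),\]
\[a_n=\E[U_11_{\{U_1\ge t\}}]=\frac{\kappa_{n-1}}{n\kappa_n}(1-t^2)^{\frac{n-1}2}.\]
Let $x\in\R^n$ and $G\in\R^{n\times(n+1)}$ have independent standard normal entries. For $z\in(0,\infty)^n$, set $\nu=z/|z|$ and $\widetilde G=G-\nu\nu^{\top}G$. Denote the rows of these matrices by $G_i$ and $\widetilde G_i$, and let
\[\eta_i=|\widetilde G_i|,\qquad\Sigma=\langle z,x\rangle,\qquad L=p_n\langle\nu,x\rangle+a_n\sum_{i=1}^n\nu_i\sqrt{x_i^2+\eta_i^2}.\]

\begin{lemma}\label{l:gauss}
With this notation,
\[j_n(s)=2\sqrt n\Big(\frac{\sqrt n}{\bar\chi_n}\Big)^{n-1}\int_{(0,\infty)^n}e^{-|z|^2/2}\,\E\Big[L\,1_{\{\Sigma>0\}}\prod_{i=1}^n1_{\{x_i<\alpha\eta_i\}}\Big]\dint z .\]
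\end{lemma}

\begin{proof}
For almost every tuple $(u_0,\dots,u_n)$, the indicator $1_P$ equals the number of times the ray $(0,\infty)e_1$ leaves the simplex minus the number of times it enters. The ray meets the facet opposite $u_0$ exactly when $e_1$ lies in the positive hull $\pos(u_1,\dots,u_n)$. Let $\ell$ be the linear form with $\ell(u_1)=\dots=\ell(u_n)=1$. The crossing is an exit when $\ell(u_0)<1$ and an entry when $\ell(u_0)>1$. Moreover, $n!\triangle_n=|\det(u_1,\dots,u_n)|\,|1-\ell(u_0)|$. Therefore this facet contributes
\[|\det(u_1,\dots,u_n)|\,(1-\ell(u_0))\,1_{\{e_1\in\pos(u_1,\dots,u_n)\}}\]
to $n!\triangle_n1_P$. The expression is affine in $u_0$, and $\E[U1_{\{U_1<t\}}]=-a_ne_1$. By symmetry among the facets,
\begin{equation}\label{e:ray}
J_n(s)=\frac{n+1}{n!}\,\E\Big[|\det(u_1,\dots,u_n)|\,(p_n+a_n\ell(e_1))\,1_{\{e_1\in\pos(u_1,\dots,u_n)\}}\prod_{i=1}^n1_{\{\langle u_i,e_1\rangle<t\}}\Big].
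\end{equation}

Write $u_i=g_i/|g_i|$ with independent standard Gaussian vectors $g_i$. Their norms are independent of their directions, so we may replace $\det(u_1,\dots,u_n)$ by $\bar\chi_n^{-n}\det(g_1,\dots,g_n)$. Let $g_i=(x_i,B_i)$, where the $B_i$ are the rows of an $n\times(n-1)$ matrix $B$. Let $\nu$ be a unit vector with $B^\top\nu=0$, chosen with a random sign, and put $D=\det(B^\top B)^{1/2}$. Then
\[\sum_i\nu_ig_i=\langle\nu,x\rangle e_1,\qquad|\det(g_1,\dots,g_n)|=D|\langle\nu,x\rangle|,\qquad\ell(e_1)=\frac{\sum_i\nu_i|g_i|}{\langle\nu,x\rangle}.\]
The vector $e_1$ lies in the positive hull when, for one of the two signs, all $\nu_i$ and $\langle\nu,x\rangle$ are positive. The condition $\langle u_i,e_1\rangle<t$ reads $x_i<\alpha|B_i|$. Hence the expectation in \eqref{e:ray} is
\[2\bar\chi_n^{-n}\,\E\Big[D\Big(p_n\langle\nu,x\rangle+a_n\sum_i\nu_i|g_i|\Big)1_{\{\langle\nu,x\rangle>0\}}\prod_i1_{\{\nu_i>0,\ x_i<\alpha|B_i|\}}\Big].\]

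In the polar decomposition $B=O(B^\top B)^{1/2}$, the frame $O$ is uniform and independent of $B^\top B$. The latter is a Wishart matrix of order $n-1$ with $n$ degrees of freedom. Weighting by $D/\E D$ raises the number of degrees of freedom to $n+1$. Under the weighted law, $\nu$ is therefore uniform, and given $\nu$ the matrix $BB^\top$ is distributed as $\widetilde G\widetilde G^\top$. So the norms $|B_i|$ may be replaced by the $\eta_i$.

It remains to collect constants. We have $\E D=\bar\chi_2\cdots\bar\chi_n=(2\pi)^{n/2}\bar\chi_n/(n\kappa_n)$. Integration over uniform $\nu$ in the positive orthant is integration over $z\in(0,\infty)^n$ against $(2\pi)^{-n/2}e^{-|z|^2/2}\dint z$. The formula follows.
\end{proof}

The main technical step is the asymptotic evaluation of this integral.

\begin{prop}\label{p:key}
There is a positive continuous function $h$ such that, locally uniformly in $s\in(0,\infty)$,
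\[j_n(s)\sim\sqrt n\,h(s)k(s)^n .\]
\end{prop}

\subsection{Proof of Proposition \ref{p:key}}

It suffices to consider a sequence $s=s_n$ that converges in $(0,\infty)$. In this proof $n$ is large, constants may depend on the sequence, and limits are evaluated at $\lim s_n$.

\emph{Step 1: change of measure.} Let $\theta=\theta(s)>0$ be the minimizer of $F(\cdot,s)$ given by Lemma \ref{A:rate}. Let $(z_\circ,x_\circ)$ have the density $k(s)^{-1}e^{\theta zx-z^2/2}\phi(x)$ on $\{z>0,\ x<s\}$. Minimality gives $\E z_\circ x_\circ=0$. Integration by parts in $z$ gives $\E z_\circ(z_\circ-\theta x_\circ)=1$, so $\E z_\circ^2=1$. The density of $z_\circ$ is
\begin{equation}\label{e:zdens}
k(s)^{-1}e^{(\theta^2-1)z^2/2}\Phi(s-\theta z)\le Ce^{Cz-z^2/2}.
\end{equation}

For the rest of the proof we use a new probability measure. Under it, $z_1,\dots,z_n$ are independent copies of $z_\circ$, and $G$ is standard Gaussian and independent of $z$. Given $(z,G)$, the $x_i$ are independent $N(\theta z_i,1)$ variables conditioned on $x_i<\alpha\eta_i$. Put
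\[\beta_i=s-\theta z_i,\qquad\delta_i=\alpha\eta_i-s,\qquad Q=\prod_{i=1}^n\frac{\Phi(\beta_i+\delta_i)}{\Phi(\beta_i)} .\]
Since $\phi(x)=e^{\theta^2z^2/2-\theta zx}\phi(x-\theta z)$, Lemma \ref{l:gauss} becomes
\begin{equation}\label{e:tilt}
j_n(s)=(2e^{1/4}+o(1))\sqrt n\,k(s)^n\,\E\big[QLe^{-\theta\Sigma}1_{\{\Sigma>0\}}\big].
\end{equation}
We must show that the last expectation has a positive limit that is continuous in $s$.

Let $\psi=\phi/\Phi$. Given $(z,G)$, the variable $x_i$ is log-concave with mean $\theta z_i-\psi(\beta_i+\delta_i)$ and variance $1+\psi'(\beta_i+\delta_i)\in(0,1)$. By Theorem \ref{t:lc}(i), its third absolute central moment is bounded. Its third cumulant is $-\psi''(\beta_i+\delta_i)$, and the same computation for an arbitrary truncation level shows that $\psi''$ is bounded on $\R$. Also, $0<\psi(\beta_i)\le C(1+z_i)$.

\emph{Step 2: the perturbations $\delta_i$.} Put $\xi_i=(|G_i|^2-n-1)/n$. These variables are i.i.d., independent of $z$, and centered, with $\E\xi_i^2\sim2/n$ and $\E\xi_i^4=O(n^{-2})$. Given $z$, the vector $\zeta=G^\top\nu$ is standard Gaussian and independent of $\widetilde G$, and $G_i=\widetilde G_i+\nu_i\zeta$. Hence $\delta_i=s(\sqrt{1+\varepsilon_i}-1)$, where
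\[\varepsilon_i=\frac{\eta_i^2}{n-s^2}-1=\frac{n\xi_i+1+s^2-\nu_i^2|\zeta|^2-2\nu_i\langle\widetilde G_i,\zeta\rangle}{n-s^2}.\]
We have $|z|^2/n\to1$ and $|\zeta|^2/n\to1$ in probability. Furthermore, $\sum\nu_i^4=O_P(1/n)$ and $\E\sum\nu_i^2\langle\widetilde G_i,\zeta\rangle^2\le n+1$. It follows that
\[\sum(\varepsilon_i-\xi_i)^2=O_P(n^{-1}),\qquad\sum|\varepsilon_i|^3=O_P(n^{-1/2}).\]

Let $f(z)$ be a function of polynomial growth, uniformly in $n$. Given $z$, the sum $\sum f(z_i)\nu_i\langle\widetilde G_i,\zeta\rangle$ has second moment at most $(n+1)\sum f(z_i)^2\nu_i^2$, so it is $O_P(\sqrt n)$. By \eqref{e:zdens}, $\max z_i=O_P(\sqrt{\ln n})$. The law of large numbers now gives
\begin{align*}
\sum f(z_i)\varepsilon_i&=\sum f(z_i)\xi_i+\E[f(z_\circ)(1+s^2-z_\circ^2)]+o_P(1),\\
\sum f(z_i)\varepsilon_i^2&=2\,\E f(z_\circ)+o_P(1).
\end{align*}
The expansion $\sqrt{1+\varepsilon}-1=\varepsilon/2-\varepsilon^2/8+O(|\varepsilon|^3)$ holds uniformly for $\varepsilon\ge-1$. We conclude that $\sum|\delta_i|^3=o_P(1)$ and
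\begin{equation}\label{e:delta}
\begin{aligned}
\sum f(z_i)\delta_i&=\frac s2\sum f(z_i)\xi_i+\frac s2\,\E\big[f(z_\circ)(\tfrac12+s^2-z_\circ^2)\big]+o_P(1),\\
\sum f(z_i)\delta_i^2&=\frac{s^2}2\,\E f(z_\circ)+o_P(1).
\end{aligned}
\end{equation}
Both sums in \eqref{e:delta} are $O_P(1)$.

\emph{Step 3: limits in distribution.} Let $M_1$ and $M_2$ be the mean and the variance of $\Sigma$ given $(z,G)$. Set
\[v_1=\E[z_\circ^2\Var(x_\circ\mid z_\circ)]>0,\qquad v_2=\Var\big(z_\circ\E[x_\circ\mid z_\circ]\big),\]
so that $v_1+v_2=\E(z_\circ x_\circ)^2$. Taylor's formula, the boundedness of $\psi''$ and Step 2 give
\begin{align*}
M_1&=\sum z_i(\theta z_i-\psi(\beta_i))+O_P(1),\qquad M_2=nv_1+o_P(n),\\
\ln Q&=\sum\psi(\beta_i)\delta_i+\frac12\sum\psi'(\beta_i)\delta_i^2+o_P(1).
\end{align*}
The pairs $\big(z_i(\theta z_i-\psi(\beta_i)),\ \psi(\beta_i)\sqrt n\,\xi_i\big)$ are i.i.d.\ and centered; for the first coordinate this is the identity $\E z_\circ x_\circ=0$. Their coordinates are uncorrelated and have bounded fourth moments. By \eqref{e:delta} and Lyapunov's central limit theorem, $(M_1/\sqrt n,\ln Q)$ converges in distribution to a pair $(N_1,N_2)$ of independent normal variables. Here $N_1\sim N(0,v_2)$ and, with $\beta_\circ=s-\theta z_\circ$,
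\[\E e^{N_2}=\exp\Big(\frac s2\,\E\big[\psi(\beta_\circ)(\tfrac12+s^2-z_\circ^2)\big]+\frac{s^2}4\,\E\big[\psi'(\beta_\circ)+\psi(\beta_\circ)^2\big]\Big).\]

Given $(z,G)$, the variable $(\Sigma-M_1)/\sqrt{M_2}$ has a log-concave density $\varphi_n$. By the Berry--Esseen theorem, its Kolmogorov distance to $N(0,1)$ is at most $C\sum z_i^3/M_2^{3/2}=o_P(1)$. Theorem \ref{t:lc}(ii) yields $\sup|\varphi_n-\phi|=o_P(1)$. Therefore
\begin{align*}
\Pi:=\sqrt n\,\E\big[e^{-\theta\Sigma}1_{\{\Sigma>0\}}\mid z,G\big]&=\sqrt{\frac n{M_2}}\int_0^\infty e^{-\theta y}\varphi_n\Big(\frac{y-M_1}{\sqrt{M_2}}\Big)\dint y\\
&=\frac1{\theta\sqrt{v_1}}\,\phi\Big(\frac{M_1}{\sqrt{nv_1}}\Big)+o_P(1).
\end{align*}

Finally, let $L_0=a_n\sum\nu_i\eta_i$. We have $\sqrt n\,a_n\to\phi(s)$, $\eta_i=(s+\delta_i)/\alpha$ and $\sum z_i\delta_i=O_P(1)$. Hence $L_0/\sqrt n\to\phi(s)\E z_\circ$ in probability.

\emph{Step 4: uniform integrability.} Fix $p\ge1$. We claim that $Q$, $\Pi$ and $L_0/\sqrt n$ are bounded in $L^p$. For the last of these, it is enough to note that $L_0\le a_n\|G\|_{\mathrm{HS}}$.

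Since $\ln\Phi$ is concave, $\ln Q\le\sum\psi(\beta_i)\delta_i$. For fixed $z$, the right side is a Lipschitz function of $G$ with constant $\alpha(\sum\psi(\beta_i)^2)^{1/2}$. Also, $\E[\delta_i\mid z]\le\alpha\sqrt{n+1}-s\le C/n$. The Gaussian concentration inequality $\E e^{f(G)}\le e^{\E f(G)+\mathrm{Lip}(f)^2/2}$ gives
\[\E[Q^p\mid z]\le\exp\Big(\frac{C_p}n\sum(1+z_i^2)\Big).\]
For $n\ge4C_p$, Jensen's inequality bounds the mean of the right side by $e^{C_p}(\E e^{z_\circ^2/4})^{4C_p}$, which is bounded by \eqref{e:zdens}.

By Theorem \ref{t:lc}(i), $\Pi\le\min\{\sqrt n,\ \theta^{-1}\sqrt{n/M_2}\}$. If $1\le z_i\le2$, then $\beta_i+\delta_i\ge-2\theta$, so the conditional variance of $x_i$ is at least $c$. With probability at least $1-e^{-cn}$ there are at least $cn$ such indices, and then $M_2\ge cn$. This proves the claim.

\emph{Step 5: conclusion.} On $\{\Sigma>0\}$ we have $\sum\nu_i|x_i|\le2\sum\nu_i(x_i)_+\le2\alpha\sum\nu_i\eta_i$, so
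\[L_0\le L\le(1+2\alpha)L_0+\Sigma/|z| .\]
The last term contributes at most $\theta^{-1}(\E Q^2\,\E|z|^{-2})^{1/2}$ to the expectation in \eqref{e:tilt}. This tends to zero, because \eqref{e:zdens} gives $\PP(|z|\le y)\le(Cy/\sqrt n)^n$. Since $\alpha\to0$, Steps 3 and 4 show that
\[\E\big[QLe^{-\theta\Sigma}1_{\{\Sigma>0\}}\big]=\E\Big[Q\,\frac{L_0}{\sqrt n}\,\Pi\Big]+o(1)\longrightarrow\frac{\phi(s)\,\E z_\circ\,\E e^{N_2}}{\theta\sqrt{2\pi\,\E(z_\circ x_\circ)^2}} .\]
The limit is positive and continuous in $s$. By \eqref{e:tilt}, the proposition holds with $h$ equal to $2e^{1/4}$ times this limit. \qed

\subsection{Proof of Theorem \ref{t:sharp}}

The density of $\sqrt nU_1$ is proportional to $(1-x^2/n)_+^{(n-3)/2}$, and $m_n(s)=m_n(0)+s/2+\E[(s-\sqrt nU_1)1_{\{0<\sqrt nU_1<s\}}]$. Expanding in $1/n$ gives
\[m_n(s)=m(s)+\widetilde m(s)/n+O(n^{-2})\]
locally uniformly, with $\widetilde m$ continuous. By Lemma \ref{l:rep},
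\[q_n(w)=\frac{n^{n+1}}{n!}w^n\int_0^\infty j_n(s)e^{-nwm_n(s)}\,\dint s .\]

Let $w$ range over a compact subset of $(0,\infty)$. By Lemma \ref{A:rate}, the function $wm-\ln k$ has a positive second derivative and a unique minimizer $s_w$, which is continuous in $w$. The integral over $(0,\varepsilon)$ is at most $\varepsilon j_n(\varepsilon)$, and $k(\varepsilon)\to0$ as $\varepsilon\to0$. By \eqref{e:mlow}, the integral over $(a,\infty)$ is at most $C^ne^{-nwa/2}/w$. So for small $\varepsilon$ and large $a$, both are exponentially smaller than $e^{-n(wm(s_w)-\ln k(s_w))}$. On $[\varepsilon,a]$ we apply Proposition \ref{p:key} and Laplace's method. With Stirling's formula, this gives the first assertion, where
\[b(w)=\frac{h(s_w)e^{-w\widetilde m(s_w)}}{\sqrt{w\phi(s_w)-(\ln k)''(s_w)}} .\]

For the tails, \eqref{e:global} shows that $\PP(W\notin[\varepsilon,a])$ decays at an arbitrarily large exponential rate when $\varepsilon$ is small and $a$ is large. On $[\varepsilon,a]$ we integrate the asymptotic formula for $q_n$. Since $I'(w)$ has the sign of $w-w_*$, the main contribution comes from the endpoint $w$, and it has the stated form. \qed

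\subsection{Proof of Theorem \ref{t:thresh}}

The inequality $|Y_n|\ge\sqrt nR$ is equivalent to $W\ge2\gamma_nR/n$. By \eqref{e:gamma}, $2\gamma_nR/n\to2e^{\rho-1/2}R$, and this limit equals $w_*$ exactly when $R=R_*$. Both rates follow from the locally uniform tail asymptotics in Theorem \ref{t:sharp}. They are negative by Lemma \ref{A:rate}, which gives the convergence in probability. \qed

\subsection{Proof of Theorem \ref{t:shell}}

We first show that for all $n\ge2$ and $w>0$,
\begin{equation}\label{e:dom}
q_n(w)\le C\sqrt n\,\exp\big(-cn\min\{|w-w_*|,|w-w_*|^2\}\big).
\end{equation}
Outside a sufficiently large compact interval $[\varepsilon,a]$, this follows from \eqref{e:global}. The same bound handles any finite number of dimensions. On $[\varepsilon,a]$, Lemma \ref{A:rate} gives $I(w)\ge c(w-w_*)^2$, so Theorem \ref{t:sharp} gives \eqref{e:dom} for large $n$.

By Theorem \ref{t:sharp}, the density of $\sqrt n(W-w_*)$ at $y$ converges to $b(w_*)e^{-I''(w_*)y^2/2}$. By \eqref{e:dom}, it is dominated by $Ce^{-c\min\{|y|,y^2\}}$. The limit is therefore a probability density, namely that of $N(0,v_*w_*^2)$, and all moments converge. In particular,
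\[(\E W^2)^{1/2}=w_*+o(n^{-1/2}).\]
Since $|Y|/\sigma=W/(\E W^2)^{1/2}$, the limit statements follow.

Integrating \eqref{e:dom} gives $\PP(|W-w_*|\ge t)\le Ce^{-cn\min\{t,t^2\}}$. The event in \eqref{e:dev} implies $|W-w_*|\ge ct-C/\sqrt n$. This proves \eqref{e:dev} when $t\sqrt n$ exceeds a large constant. For the remaining $t$ it holds after increasing $C$. \qed

\subsection{Proof of Proposition \ref{p:notlc}}

Let $f(y)$ be the density of $Y$ at a point of norm $y$, multiplied by $\exp(2\gamma ym_n(0)/\sqrt n)$. It suffices to show that $\ln f$ is not concave. By \eqref{e:joint} and \eqref{e:mlow},
\[f(y)\le\frac{(2\gamma)^{n+1}}{n+1}\int_0^\infty e^{-\gamma r}J_n(\sqrt n\,r/y)\,\dint r .\]
This tends to zero as $y\to\infty$, since $J_n(0+)=0$. On the other hand, $J_n(s)>0$ for every $s>0$ by Lemma \ref{l:gauss}. Integrating \eqref{e:joint} over $sy\le\sqrt n\,r\le2sy$ and then letting $s\to0$ gives $\liminf_{y\to\infty}y^{-1}\ln f(y)\ge0$. But a concave function that tends to $-\infty$ does so at least linearly. \qed

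\section{Other center functions}\label{s:center}

We now allow any center function. Let $\bar\cen$ denote the centroid, and set
\[w_0=\Big(-\int_\R\Phi\ln\Phi\Big)^{-1}\approx1.107 .\]

\begin{theorem}\label{t:center}
For each $n$, let $\cen_n$ be a center function and let $Z_0$ be the zero cell in $\R^n$ for some intensity $\gamma_n>0$. Given $Z_0$, let $Y_n$ be uniform in $Z_0-\cen_n(Z_0)$. Put $d_n=2\gamma_nn^{-3/2}|\cen_n(Z_0)-\bar\cen(Z_0)|$. Then
\[\frac{2\gamma_nn^{-3/2}|Y_n|}{\sqrt{w_0^2+d_n^2}}\longrightarrow1\qquad\text{in probability}.\]
\end{theorem}

\begin{rem}
Suppose the cell intensity is $e^{n\rho_n}$ with $\rho_n\to\rho$. For the centroid, $|Y_n|/\sqrt n$ converges in probability to $R_0=\frac12e^{1/2-\rho}w_0\approx0.913\,e^{-\rho}$. For every choice of centers and every $R<R_0$, we have $\PP(|Y_n|\le\sqrt nR)\to0$. For the incenter, comparison with Theorem \ref{t:sharp} shows that $d_n\to(w_*^2-w_0^2)^{1/2}$ in probability.
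\end{rem}

The integral defining $w_0$ also governs the Bayes error of the perceptron with many examples. That error was computed by the replica method in \cite{OH}, and formulas of this type were proved for a fixed ratio of examples to dimension in \cite{BKM}. Our proof does not use those results. It combines the scaling of $Z_0$ with the information gained from one more hyperplane, a quantity studied in learning theory in \cite{HKS}. Lemma \ref{l:cov} is modeled on the decay of the covariance in Eldan's stochastic localization \cite{Eldan}.

By scaling, we assume $\gamma_n=n$. Let $K=Z_0-\bar\cen(Z_0)$ and $\bar Y=-\bar\cen(Z_0)$, so that $\bar Y$ is uniform in $K$ given $K$. Let $A$ be its conditional covariance matrix and $T=\tr A$. The centroid minimizes the mean squared distance, so \eqref{e:dom} implies
\begin{equation}\label{e:ET}
\E T\le Cn .
\end{equation}
For $u\in\sS^{n-1}$ and $\tau\in\R$, put $p=p(u,\tau)=\PP(\langle\bar Y,u\rangle>\tau\mid K)$ and $\varsigma_u=\langle Au,u\rangle^{1/2}$. Define
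\[\mathsf h(p)=-p\ln p-(1-p)\ln(1-p),\qquad\mathcal D=\int_{\sS^{n-1}}\int_\R\mathsf h(p)\,\dint\tau\,\sigma_{n-1}(\dint u).\]
Theorem \ref{t:lc}(i) and Jensen's inequality give
\begin{equation}\label{e:marg}
\int_\R\big[\mathsf h(p)+p(1-p)+p\ln^2p+(1-p)\ln^2(1-p)\big]\dint\tau\le C\varsigma_u,\qquad\int\varsigma_u\,\dint\sigma_{n-1}\le\sqrt{T/n}.
\end{equation}

The next two lemmas use the same construction. Add an independent Poisson hyperplane process of intensity $\varepsilon n$. The zero cell $Z_0'$ of the union is distributed as $Z_0/(1+\varepsilon)$. After translation by $-\bar\cen(Z_0)$, the new hyperplanes still form a Poisson process of intensity $\varepsilon n$, independent of $(K,\bar Y)$. They cut $K$ into finitely many pieces, and the piece containing $\bar Y$ is a translate of $Z_0'$. Let $\Theta_K<\infty$ be the $\Theta$-measure of the hyperplanes that meet $K$.

\begin{lemma}\label{l:ent}
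We have $\E|\mathcal D-1|\le Cn^{-1/4}$.
\end{lemma}

\begin{proof}
The variable $\ln V(Z_0)$ is square integrable, because $\E V(Z_0)<\infty$ and $Z_0$ contains a ball with exponentially distributed radius. Let
\[\mathcal E=\E[\ln V(Z_0)-\ln V(Z_0')\mid K].\]
By scaling, $\E\mathcal E=n\ln(1+\varepsilon)$. Since $\bar Y$ is uniform in $K$, the quantity $\mathcal E$ is the expected Shannon entropy of the partition of $K$ into pieces. Subadditivity of entropy gives an upper bound for it. The event that exactly one new hyperplane meets $K$ gives a lower bound. The result is
\[\varepsilon n\,e^{-\varepsilon n\Theta_K}\mathcal D\le\mathcal E\le\varepsilon n\,\mathcal D .\]
Taking expectations in the first inequality and letting $\varepsilon\downarrow0$ shows that $\E\mathcal D\le1$.

The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} bounds the variance of a square integrable functional by the expected squared effect of one added point, integrated against the intensity measure. Here, with \eqref{e:ET} and \eqref{e:marg}, it gives
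\[\Var\ln V(Z_0)\le n\,\E\iint\big[p\ln^2p+(1-p)\ln^2(1-p)\big]\dint\tau\,\dint\sigma_{n-1}\le Cn .\]
The variance of $\ln V(Z_0')$ is the same, so $\E|\mathcal E-n\ln(1+\varepsilon)|\le C\sqrt n$. Therefore
\[\E(1-\mathcal D)_+\le\E\Big(1-\frac{\mathcal E}{\varepsilon n}\Big)_+\le\frac\varepsilon2+\frac C{\varepsilon\sqrt n}.\]
Take $\varepsilon=n^{-1/4}$, and note that $\E\mathcal D\le1$ implies $\E|\mathcal D-1|\le2\,\E(1-\mathcal D)_+$.
\end{proof}

\begin{lemma}\label{l:cov}
We have $\tr(A^2)/T^2\to0$ in probability.
\end{lemma}

\begin{proof}
Let $T'$ be the analogue of $T$ for $Z_0'$. By scaling, $\E(T-T')\le2\varepsilon\,\E T$. By the law of total variance, $\E(T-T')$ is the expected squared norm of the centroid of the piece containing $\bar Y$. Put $\mu=\mu(u,\tau)=\E[\bar Y1_{\{\langle\bar Y,u\rangle>\tau\}}\mid K]$. If $H(u,\tau)$ is the only new hyperplane meeting $K$, this squared norm has conditional mean $|\mu|^2/(p(1-p))$. Hence
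\[\varepsilon n\,\E\big[e^{-\varepsilon n\Theta_K}\mathcal M\big]\le2\varepsilon\,\E T,\qquad\text{where }\mathcal M=\iint_{\{0<p<1\}}\frac{|\mu|^2}{p(1-p)}\,\dint\tau\,\dint\sigma_{n-1}.\]
Letting $\varepsilon\downarrow0$ and using \eqref{e:ET}, we get $\E\mathcal M\le C$.

Since $\E[\bar Y\mid K]=0$, we have $\int_\R\mu\,\dint\tau=Au$. The Cauchy--Schwarz inequality and \eqref{e:marg} give
\[\Big(\int|Au|\,\dint\sigma_{n-1}\Big)^2\le C\mathcal M\sqrt{T/n}=O_P(1).\]
The left side is at least $\tr(A^2)/(3n)$, by H\"older's inequality and the bound $\int|Au|^4\dint\sigma_{n-1}\le3(\tr(A^2)/n)^2$. Thus $\tr A^2=O_P(n)$. Finally, $\mathcal D\le C\sqrt{T/n}$ by \eqref{e:marg}, so Lemma \ref{l:ent} gives $n/T=O_P(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:center}}

First consider a deterministic sequence of convex bodies $K$ with centroid at the origin and $\tr(A^2)/T^2\to0$. Let $\bar Y$ and $\bar Y'$ be independent and uniform in $K$. We claim that
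\begin{equation}\label{e:claim}
\frac{\Var|\bar Y|^2}{T^2}\to0\qquad\text{and}\qquad\frac{\mathcal D}{\sqrt{T/n}}\to\int_\R\mathsf h(\Phi)=\frac2{w_0}.
\end{equation}
The first limit follows from Theorem \ref{t:lc}(iii).

For the second, scale so that $T=n$. We use the argument of Diaconis and Freedman \cite{DF}. Since $\E\langle\bar Y,\bar Y'\rangle^2=\tr A^2=o(n^2)$, we have $|\bar Y|^2/n\to1$ and $|\bar Y-\bar Y'|^2/n\to2$ in probability. So the characteristic functions $\varphi_u(t)=\E e^{it\langle\bar Y,u\rangle}$ satisfy
\[\int\varphi_u(t)\,\sigma_{n-1}(\dint u)\to e^{-t^2/2},\qquad\int|\varphi_u(t)|^2\sigma_{n-1}(\dint u)\to e^{-t^2}.\]
Hence the law of $\langle\bar Y,u\rangle$ converges weakly to $N(0,1)$ in $\sigma_{n-1}$-probability. Since $\int\varsigma_u^2\,\dint\sigma_{n-1}=1$, the variables $\varsigma_u$ are bounded in probability. On $\{\varsigma_u\le a\}$, Theorem \ref{t:lc}(i) gives $\mathsf h(p)\le Ce^{-c|\tau|/a}$. Thus $\int\mathsf h(p)\,\dint\tau\to\int\mathsf h(\Phi)$ in $\sigma_{n-1}$-probability. By \eqref{e:marg}, these integrals are bounded in $L^2(\sigma_{n-1})$, so their means converge. This proves \eqref{e:claim}.

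By Lemma \ref{l:cov} and passage to almost surely convergent subsequences, \eqref{e:claim} holds in probability for the zero cell, with the variance taken conditionally on $K$. Together with Lemma \ref{l:ent}, this gives
\[|\bar Y|^2/T\to1\qquad\text{and}\qquad4T/n\to w_0^2\qquad\text{in probability}.\]
We may take $Y_n=\bar Y-\cen_n(K)$, and $d_n^2=4|\cen_n(K)|^2/n$. Since
\[\E[\langle\bar Y,\cen_n(K)\rangle^2\mid K]\le|\cen_n(K)|^2(\tr A^2)^{1/2}\le(T+|\cen_n(K)|^2)^2\,\frac{(\tr A^2)^{1/2}}T,\]
Lemma \ref{l:cov} shows that $|Y_n|^2=(1+o_P(1))(T+|\cen_n(K)|^2)$. Multiplying by $4/n$ completes the proof. \qed

\appendix
\section{The rate function}

\begin{lemma}\label{A:rate}\leavevmode
\begin{enumerate}
\item[(a)] For $s>0$, the function $F(\cdot,s)$ has a unique minimizer $\theta(s)>0$, which is smooth in $s$.
\item[(b)] The function $k$ increases from $0$ to $\sqrt{\pi/2}$, and $(\ln k)''<0$.
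\item[(c)] For $w>0$, the function $wm-\ln k$ has a unique minimizer $s_w>0$, which is smooth in $w$. The derivative $I'(w)$ has the sign of $w-w_*$. Moreover, $I(w_*)=0$ and $I''(w_*)=1/(v_*w_*^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $x<s$ in the integral defining $F$, we may differentiate under the integral sign. We have $\partial_\theta^2F>0$ and $\partial_\theta F(0,s)=-\phi(s)<0$, and $F\to\infty$ as $\theta\to\infty$. The implicit function theorem gives smoothness.

(b) Let $\mathcal R(y)=\int_0^\infty e^{yz-z^2/2}\dint z=\Phi(y)/\phi(y)$, all of whose derivatives are positive. Then $F(\theta,s)=\int_{-\infty}^sf(x)\,\dint x$ with $f(x)=\phi(x)\mathcal R(\theta x)$, and
\begin{equation}\label{e:ode}
\partial_\theta f=\theta x^2f+x\phi(x),\qquad\partial_xf=(\theta^2-1)xf+\theta\phi(x).
\end{equation}
At $\theta=\theta(s)$, the first identity gives $\int_{-\infty}^sx^2f=\phi(s)/\theta$. The second then gives
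\[sf(s)-k(s)=\int_{-\infty}^sx\,\partial_xf\,\dint x=-\phi(s)/\theta .\]
Also, $k'(s)=f(s)$. Writing $y(s)=s\theta(s)$, we obtain
\begin{equation}\label{e:logk}
(\ln k)'(s)=\frac{\omega(y(s))}s,\qquad\text{where }\omega(y)=\frac{y\mathcal R(y)}{1+y\mathcal R(y)}=\frac{y\Phi(y)}{m(y)} .
\end{equation}
On $(0,\infty)$ we have $0<\omega<1$ and $\omega'>0$.

After rescaling $x$, the equation $\partial_\theta F=0$ says that $y=y(s)$ solves
\[N(y,s):=\int_{-\infty}^1x\,\mathcal R'(yx)e^{-s^2x^2/2}\,\dint x=0 .\]
Clearly $\partial_yN>0$. At a zero of $N$,
\[\partial_sN=s\int_{-\infty}^1x(1-x^2)\mathcal R'(yx)e^{-s^2x^2/2}\,\dint x>0 .\]
Indeed, the integrand is positive for $x<-1$, and on $[-1,1]$ we pair $x$ with $-x$ and use that $\mathcal R'$ is increasing. Hence $y'<0$, and \eqref{e:logk} gives $(\ln k)''<0$. It also gives $(\ln k)'(s)\ge\omega(y(1))/s$ for $s\le1$, so $k(0+)=0$.

Restricting the integral to $|x|<s$ and symmetrizing gives $F(\theta,s)\ge\sqrt{\pi/2}\,(2\Phi(s)-1)$. Since $k(s)\le F(0,s)\le\sqrt{\pi/2}$, the limit of $k$ at infinity is $\sqrt{\pi/2}$.

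(c) Let $g(s)=s^2m(s)-\phi(s)$, so that $g'(s)=3sm(s)$. At $\theta=1$ we have $f=\Phi$, and \eqref{e:ode} gives $\partial_\theta f=xm$ and $\partial_\theta^2f=x^2\Phi+x^3m$. Therefore, as one checks by differentiating in $s$,
\[F(1,s)=m(s),\qquad\partial_\theta F(1,s)=\frac{g(s)}3,\qquad\partial_\theta^2F(1,s)=\frac35s^2m(s)+\Big(\frac{s^2}5-\frac4{15}\Big)g(s).\]
So $\theta(s)=1$ if and only if $s=s_*$, and $k(s_*)=m(s_*)$. Implicit differentiation gives $\theta'(s_*)=-5/(3s_*)$, that is, $y'(s_*)-1=-5/3$.

By \eqref{e:logk}, a critical point $s$ of $wm-\ln k$ is a solution of
\[w=\frac{\omega(y(s))}{s\Phi(s)}=\frac{\omega(y(s))}{\omega(s)}\cdot\frac1{m(s)} .\]
The right side decreases from $\infty$ to $0$ with negative derivative. Thus $s_w$ is unique, smooth and decreasing in $w$, and $s_{w_*}=s_*$. It follows that $I(w_*)=0$. Furthermore,
\[wI'(w)=wm(s_w)-1=\frac{\omega(y(s_w))}{\omega(s_w)}-1\]
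is strictly increasing in $w$ and vanishes at $w_*$.

At $s_*$ we have $\phi/m=s_*^2$. Hence $\omega=1-s_*^2$, $m'/m=(1-s_*^2)/s_*$ and $\omega'=s_*$ there. The derivative of $\omega(y(s))/\omega(s)$ at $s_*$ is therefore $-\frac53s_*/(1-s_*^2)$. Consequently
\[w_*^2I''(w_*)=\frac{\dint(wI')}{\dint\ln w}\bigg|_{w_*}=\frac{\frac53\frac{s_*}{1-s_*^2}}{\frac53\frac{s_*}{1-s_*^2}+\frac{1-s_*^2}{s_*}}=\frac1{v_*}.\qedhere\]
\end{proof}

\end{document}
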